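# Concentration for the Hardy–Sobolev equation on a manifold: all dimensions and all energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheikh Ali and Robert constructed one-bubble blowing-up solutions of the critical Hardy–Sobolev equation on closed manifolds of dimension $n\ge7$. We give a necessary and sufficient condition for such solutions in every dimension $n\ge3$, with explicit rates for $n\ge4$. We also determine every energy at which solutions can blow up with zero weak limit. For $n\ge7$ we find open sets of potentials for which one fixed equation has positive solutions of unbounded energy.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected manifold of dimension $n\ge3$. Fix $x_0\in M$ and $s\in(0,2)$, and put $r=d_g(x_0,\cdot)$, $\Delta_g=-\operatorname{div}_g\nabla$,
$$a=\frac{n-2}{2},\qquad m=2-s,\qquad N=4a+m,\qquad p=1+\frac ma=2^\star(s)-1 .$$
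We study
$$\Delta_gu+hu=r^{-s}u^p,\qquad u>0,\quad u\in H^1(M)\cap C^0(M).\tag{$P_h$}$$
Throughout, $h_0\in C^2(M)$ and $\Delta_g+h_0$ is coercive. We write $S$, $\mathrm{Ric}$, $E$, $\mathrm{Rm}$ for the scalar, Ricci, traceless Ricci and Riemann curvatures at $x_0$. Set
$$\varepsilon(h)=h(x_0)-c_{n,s}S,\qquad c_{n,s}=\frac{(n-2)(6-s)}{12(2n-2-s)} .$$
The bubble is
$$U_\delta=\frac{\kappa\,\delta^a}{(\delta^m+r^m)^{2a/m}}=r^{-a}V\Big(\log\frac r\delta\Big),\qquad V(t)=\kappa\Big(2\cosh\frac{mt}2\Big)^{-2a/m},$$
where $\kappa=((n-s)(n-2))^{a/m}$. For $0\le l<2a$ let $I_l=\int_{\mathbb R}e^{lt}V^2dt$.

### Best previous results

* Cheikh Ali and Robert [CR] proved that if $n\ge7$ and $\varepsilon(h_0)=0$, there are $h_i\to h_0$ and solutions $u_i=U_{\delta_i}+o(1)$ of $(P_{h_i})$ with $\delta_i\to0$. When an implicitly defined number $L_g(h_0,x_0)$ is nonzero, they can take potentials $h_0+\nu f$. They leave $n=4,5,6$ open: for $n=6$ the nonlocal part of $L_g$ is unknown, and for $n=4,5$ a mass must be found without conformal invariance.
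* The threshold $c_{n,s}S$ is due to Jaber [J]. Its necessity for blow-up of minimal type is due to Cheikh Ali [C].
* Cheikh Ali and Mazumdar [CM] proved compactness, with no energy bound, if $n\ge4$ and $\varepsilon(h_0)<0$, or if $n=3$ and the mass is nonzero. For $n\ge4$ their theorem does not cover $\varepsilon(h_0)\ge0$.

### New results

Let $G$ be the Green function of $\Delta_g+h_0$ with pole $x_0$, normalized by $G\sim r^{2-n}$. Let $\bar G(r)$ be the average of $G(\exp_{x_0}r\sigma)$ over $\sigma\in\mathbb S^{n-1}$. Define the *mass*
$$\mathsf M(h_0)=\lim_{r\to0}\big(\bar G-r^{2-n}\big)\ \ (n=3,4),\qquad \mathsf M(h_0)=\lim_{r\to0}\Big(\bar G-\frac1{r^3}-\frac{(2+s)S}{40(8-s)\,r}\Big)\ \ (n=5).$$
We show in §5 that the limit exists if $n=3$, and if $n=4,5$ and $\varepsilon(h_0)=0$. With $\Lambda=\frac{a(8+m)}{10N}$, define the local invariant
$$\begin{aligned}\mathsf D(h_0)={}&\Delta_g(h_0-\Lambda\operatorname{Scal}_g)(x_0)+\frac{\Lambda}{18}\big(2|\mathrm{Ric}|^2+3|\mathrm{Rm}|^2\big)\\&+\frac{(a-1)m(m+4)-16a}{18N(4-m)}|E|^2-\frac{a(8a+4m-am^2)}{9nN^2}S^2 .\end{aligned}$$

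Call $h_0$ **critical** if $n\ge4$ and $\varepsilon(h_0)=0$, or if $n=3$ and $\mathsf M(h_0)=0$. A **concentrating sequence** at $h_0$ consists of potentials $h_i\to h_0$ in $C^2$ and solutions $u_i$ of $(P_{h_i})$ with $\|u_i\|_{L^2}\to0$. No energy bound is assumed. Normalize the energy so that a bubble has energy one:
$$\mathcal E(u)=\int_Mr^{-s}u^{p+1}dv_g\Big/\int_{\mathbb R^n}|x|^{-s}U_1^{p+1}dx .$$
Let $\Sigma(h_0)\subset[0,\infty]$ be the set of limits of $\mathcal E(u_i)$ along concentrating sequences.

**Theorem 1.** *For every $n\ge3$,*
$$\Sigma(h_0)=\begin{cases}\emptyset&\text{if $h_0$ is not critical},\\ \{1,2,3,\dots\}\cup\{\infty\}&\text{if $h_0$ is critical, $n\ge7$ and $\mathsf D(h_0)\ge0$},\\ \{1\}&\text{in all other cases}.\end{cases}$$
*Every element of $\Sigma(h_0)$ is realized with $h_i-h_0\to0$ in $C^\infty$.*

The one-bubble rates are expressed through the following table.

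| $n$ | $\Theta(\delta)$ | $\mathsf B$ |
|---|---|---|
| $4$ | $1/\log(1/\delta)$ | $2\mathsf M(h_0)-\frac{(2+s)S}{24(6-s)}$ |
| $5$ | $\delta$ | $\frac{9\kappa^2}{2I_2}\mathsf M(h_0)$ |
| $6$ | $\delta^2\log(1/\delta)$ | $\frac{\kappa^2}{6I_2}\mathsf D(h_0)$ |
| $\ge7$ | $\delta^2$ | $\frac{I_4}{nI_2}\mathsf D(h_0)$ |

**Theorem 2.** *Let $n\ge3$ and let $h_0$ be critical. Let $f\in C^2(M)$ satisfy $f(x_0)=1$, and also $f>0$ if $n=3$.*

1. *For every small $\delta>0$ there are $\nu_\delta\in\mathbb R$ and a solution $u_\delta$ of $(P_{h_0+\nu_\delta f})$, with $\nu_\delta\to0$ and $\|u_\delta-U_\delta\|_{H^1}\to0$ as $\delta\to0$.*
2. *If $n\ge4$, every concentrating sequence with $\mathcal E(u_i)\to1$ satisfies $u_i=U_{\delta_i}+o(1)$ in $H^1$, where $\delta_i\to0$ and $\varepsilon(h_i)=(\mathsf B+o(1))\Theta(\delta_i)$.*
3. *If $n\ge4$ and $\mathsf B\ne0$, then for every small $\nu$ with $\nu\mathsf B>0$, problem $(P_{h_0+\nu f})$ has a solution $U_{\delta(\nu)}+o(1)$ in $H^1$, with $\delta(\nu)\to0$ as $\nu\to0$.*

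**Theorem 3.** *Let $n\ge7$, let $h_0$ be critical and $\mathsf D(h_0)>0$. There is a $C^2$-neighbourhood $\mathcal U$ of $h_0$ such that, for every $h\in\mathcal U$ with $\varepsilon(h)>0$ and **every** $k\ge1$, problem $(P_h)$ has a solution $u_{h,k}$ with the following properties. As $h\to h_0$, uniformly in $k$,*
$$\frac{\mathcal E(u_{h,k})}k\to1,\qquad \sup_Mr^a\Big|u_{h,k}-\sum_{j=1}^kU_{\delta_j}\Big|\to0,$$
*where $\mathsf B\delta_1^2\sim\varepsilon(h)$ and $\mathsf C\delta_j^{a-2}\sim\varepsilon(h)\delta_{j-1}^a$ for $j\ge2$, with $\mathsf C=2a^2\kappa^2/I_2$.*

*Consequently, on every closed manifold of dimension $n\ge7$ there is a nonempty $C^2$-open set of potentials $h$ for which $(P_h)$ has infinitely many solutions, with unbounded energy.*

Theorem 2 removes the dimension restriction from [CR] and replaces the implicit coefficient by an explicit one. Theorem 1 goes from one bubble to all energies. Theorem 3 shows that the compactness theorem of [CM] does not extend to $\varepsilon(h)>0$ when $n\ge7$. Sequences with nonzero weak limit are not classified here.

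For $n\ge7$, $\mathsf D$ plays the role of $-L_g$. We derive it independently of [CR]. For readers comparing the two: in the printed definition of $L_g$, it appears that $\int|X|^4|\nabla U_1|^2$ should be $\int|X|^2U_1^2$ and that the nonlocal term should have the opposite sign.

### Method and credits

We use a Lyapunov–Schmidt reduction in Emden–Fowler variables, as in del Pino–Dolbeault–Musso [DDM]. We correct the bubble first, as Esposito–Pistoia [EP] did for $s=0$. For $s=0$, one-bubble solutions and a low-dimensional mass appear in Robert–Vétois [RV], and towers of fixed height in [MPV, Pr]. Infinite-energy blow-up for prescribed scalar curvature appears in Chen–Lin [CL].

Two points are specific to this paper. The correction has a closed form for every $s$ (Lemma 4), and all estimates are uniform in the number of bubbles.

Besides standard elliptic theory and the Poincaré–Miranda theorem, we use two results.

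* **(L)** [GS] For $1<p<\frac{n+2}{n-2}$, the equation $-\sum\partial_i^2z=z^p$ has no positive solution on $\mathbb R^n$.
* **(S)** [JLX, Theorem 1.5 and Remark 1.2] Let $F>0$ be continuous and rotationally symmetric on $\mathbb S^n$ minus the poles, and increasing from the equator towards each pole. For $1<p<\frac{n+2}{n-2}$, every positive $C^2$ solution of $\Delta_{\mathbb S^n}z+\frac{n(n-2)}4z=Fz^p$ on that set is rotationally symmetric.

## 2. Cylindrical coordinates

From now on $h$ lies in a small $C^2$-neighbourhood of $h_0$, and $\varepsilon=\varepsilon(h)$. Fix a small $r_0$ and put $T_0=\log r_0$. On $X=M\setminus\{x_0\}$ choose a smooth $\rho\le1$ with $\rho=r$ where $r\le2r_0$, and $\rho\ge2r_0$ elsewhere. Set
$$t=\log\rho,\qquad\hat g=\rho^{-2}g,\qquad K=(\rho/r)^s,\qquad\mathcal Av=\rho^{a+2}(\Delta_g+h)(\rho^{-a}v).$$
The metric $\hat g$ has bounded geometry, and $\mathcal A$ is $\Delta_{\hat g}$ plus a bounded potential. For $v=\rho^au$, the equation becomes $\mathcal Av=Kv^p$.

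On the *end* $\{t\le T_0\}$ we have $K=1$ and $\hat g=dt^2+g_t$. The metric $g_t$ differs from the round metric of $\mathbb S^{n-1}$ by $O(r^2)$, with all derivatives. Write $dv_{g_t}=\theta\,d\sigma$ and $b=\partial_t\log\theta$. Then
$$\mathcal A=-\partial_t^2+\Delta_\sigma+a^2+P,\qquad Pv=(\Delta_{g_t}-\Delta_\sigma)v-b(v_t-av)+r^2hv .$$

A bar denotes the average over the round sphere. Put $R=\mathrm{Ric}(\sigma,\sigma)=S/n+E_\sigma$, where $E_\sigma=E(\sigma,\sigma)$. Then $\Delta_\sigma E_\sigma=2nE_\sigma$ and $\overline{E_\sigma^2}=\frac{2|E|^2}{n(n+2)}$. By [LP, Lemma 5.5],
$$\log\theta=-\frac{r^2}6R-\frac{r^3}{12}\nabla\mathrm{Ric}(\sigma,\sigma,\sigma)-\frac{r^4}{40}\nabla^2\mathrm{Ric}(\sigma,\sigma,\sigma,\sigma)-\frac{r^4}{180}|\mathrm{Rm}(\cdot,\sigma,\sigma,\cdot)|^2+O(r^5).$$
By the Bianchi identities, the two quartic expressions in $\sigma$ have averages $\frac{-2\Delta_g\operatorname{Scal}_g(x_0)}{n(n+2)}$ and $\frac{|\mathrm{Ric}|^2+\frac32|\mathrm{Rm}|^2}{n(n+2)}$. Hence $b=-\frac13Rr^2+O(r^3)$ and
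$$\bar b=-\frac S{3n}r^2+b_4r^4+O(r^5),\qquad b_4=\frac{18\Delta_g\operatorname{Scal}_g(x_0)-2|\mathrm{Ric}|^2-3|\mathrm{Rm}|^2}{90n(n+2)} .\tag{1}$$

**Norms.** Let $[f](x)$ be the $W^{2,2n}$ norm of $f$ on the unit $\hat g$-ball about $x$. It controls the $C^1$ norm there, and is controlled by the supremum of $|f|+|\mathcal Af|$ on the ball of radius $2$.

A *weight* is a bounded positive function $\omega(t)$, $t\le0$, with Lipschitz logarithm. Constants depend on weights only through this Lipschitz constant. If $J\subset(-\infty,T_0]$ is an interval of length at least $1$ and $[f_i]\le\omega_i$ for $t\in J$, then
$$\int_J\overline{|\partial_tf_1\,Pf_2|}\,dt\le C\int_Je^{2t}\omega_1\omega_2\,dt .\tag{2}$$

**Green operator.** The Green function of $\Delta_g+h$ is positive and at most $Cd_g(x,y)^{2-n}$. Its average over $\{r(y)=r'\}$, for $r'\le 2r_0$, is therefore at most $C\max(r(x),r')^{2-n}$. It yields a positive right inverse $\mathcal G$ of $\mathcal A$ such that
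$$|f|\le\omega\quad\Longrightarrow\quad|\mathcal Gf|\le C\int_{-\infty}^0e^{-a|t-t'|}\omega(t')\,dt' .\tag{3}$$
A solution of $(\Delta_g+h)u=0$ on $X$ with $u=o(r^{2-n})$ has a removable singularity, so it vanishes. Hence $f=\mathcal G\mathcal Af$ whenever $f$ and $\mathcal Af$ are bounded.

**Pohozaev identity.** On the end define
$$H(t)=\overline{\tfrac12\big(v_t^2-|\nabla_\sigma v|^2-a^2v^2\big)+\tfrac1{p+1}v_+^{p+1}},\qquad\Pi(v;T)=\int_{-\infty}^T\overline{v_tPv}\,dt .$$
Differentiation gives
$$H'=\overline{v_tPv}-\overline{v_t(\mathcal Av-v_+^p)} .\tag{4}$$

## 3. An explicit corrected bubble

We have $V''=a^2V-V^p$, $V'^2=a^2V^2-\frac2{p+1}V^{p+1}$ and $V\sim\kappa e^{-a|t|}$ at $\pm\infty$. Therefore
$$(VV')'=\frac N{2a}V'^2-\frac{ma}2V^2 .\tag{5}$$
Put $\alpha_l=a(l^2+ma)/N$. Then
$$\alpha_2+a=3nc_{n,s},\qquad\alpha_4+2a=5(n+2)\Lambda,\qquad\alpha_4-4=m(a^2-4)/N .\tag{6}$$
Define
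$$Y=4aV+mV',\qquad Q(\sigma)=q_0+q_2E_\sigma,\qquad q_0=\frac S{12nN},\qquad q_2=\frac1{12a(4-m)} .$$
Since $r_0$ is small, there is $q\in C^\infty(M)$ with $q=r^2Q$ on the end and $|q|\le\frac1{12a}$. The corrected bubble is
$$Z_\delta=V(t-\log\delta)+q\,Y(t-\log\delta).$$
In this section $V$ and $Y$, as functions on $X$, are evaluated at $t-\log\delta$. Note that $V/2\le Z_\delta\le3V/2$.

**Lemma 4.** $|\mathcal AZ_\delta-KZ_\delta^p|\le C(|\varepsilon|\rho^2+\rho^3)V$.

*Proof.* This is clear off the end. On the end, (6) gives
$$PV=r^2\Big[\frac S{3n}(V'+\alpha_2V)+\frac{E_\sigma}3(V'-aV)+\varepsilon V\Big]+O(r^3V).$$
Let $\mathcal L=-\partial_t^2+\Delta_\sigma+a^2-pV^{p-1}$. We have $\mathcal LY=-4mV^p$ and $Y'=4aV'+ma^2V-mV^p$. The terms $V^p$ cancel in $\mathcal L(r^2Y)=r^2(\mathcal LY-4Y'-4Y)$, and we obtain
$$\mathcal L(r^2Y)=-4Nr^2(V'+\alpha_2V),\qquad\mathcal L(r^2E_\sigma Y)=-4a(4-m)r^2E_\sigma(V'-aV).$$
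Thus $PV+\mathcal L(qY)=\varepsilon r^2V+O(r^3V)$. The remaining terms of $\mathcal AZ_\delta-Z_\delta^p$ are $O(r^4V)$. ∎

Next, $\overline{V'PV}=-\bar b(V'^2-aVV')+r^2\bar hVV'$. By (1), (5) and (6),
$$\overline{V'PV}=\frac{aS}{6nN}\,\frac d{dt}\Big[r^2(4VV'+maV^2)\Big]+\varepsilon r^2VV'+O(r^4V^2).\tag{7}$$
Set $I_l(\delta)=I_l$ if $l<2a$, and $I_l(\delta)=\kappa^2\log(1/\delta)$ if $l=2a$.

**Lemma 5.** *Let $n\ge6$. As $\delta\to0$ and $h\to h_0$ in $C^2$,*
$$\Pi(Z_\delta;T_0)=-I_2\varepsilon\delta^2+\tfrac1n\mathsf D(h_0)I_4(\delta)\delta^4+o\big(|\varepsilon|\delta^2+I_4(\delta)\delta^4\big).$$

*Proof.* The two explicit terms of (7) contribute $-I_2\varepsilon\delta^2+O(\delta^{2a})$. It remains to compute the terms of order $r^4V^2$. We may discard terms bounded by $Cr^4V^2(\varpi(r)+|\varepsilon|+\|h-h_0\|_{C^2})$, where $\varpi(r)\to0$ as $r\to0$.

For $F$ quadratic in $V$ and its derivatives, write
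$$\{F\}=\lim_{\delta\to0}\frac1{\delta^4I_4(\delta)}\int_{-\infty}^{T_0}r^4F\,dt .$$
Integration by parts gives $\{F'\}=-4\{F\}$, also when $n=6$. Together with (5), this yields
$$\{V^2\}=1,\qquad\{VV'\}=-2,\qquad\{V'^2\}=\alpha_4,\qquad\{V'V''\}=-2\alpha_4 .$$

Up to discarded terms, $\bar h=h(x_0)-\frac{r^2}{2n}\Delta_gh_0(x_0)$. So $\overline{V'PV}$ contributes the coefficient
$$\tfrac1n\Delta_gh_0(x_0)-b_4(\alpha_4+2a).$$
By (1) and (6), this is $1/n$ times the first line of $\mathsf D(h_0)$.

Let $\psi=r^2QY$. The term $\psi_tP\psi$ is $O(r^6V^2)$. Since $\overline{\theta\Delta_{g_t}\psi}=0$,
$$\overline{(\Delta_{g_t}-\Delta_\sigma)\psi}=\overline{(1-\theta)\Delta_{g_t}\psi}=\tfrac16r^4\,\overline{R\Delta_\sigma Q}\,Y+O(r^5V).$$
With $F_1=(Y'+2Y)V'$ and $F_2=(YV)'+2YV$, the coefficient of $r^4$ in $\overline{\psi_tPV+V'P\psi}$ is therefore
$$\tfrac13\overline{RQ}\,(2F_1-aF_2)+c_{n,s}Sq_0F_2+\tfrac n3q_2\overline{E_\sigma^2}\,YV' .$$
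Here $\overline{RQ}=Sq_0/n+q_2\overline{E_\sigma^2}$, and
$$\{F_1\}=4a(\alpha_4-4),\qquad\{F_2\}=-4(2a-m),\qquad\{YV'\}=m\alpha_4-8a .$$
The cross terms thus contribute
$$\frac{q_2\overline{E_\sigma^2}}3\Big[8a(\alpha_4-4)+4a(2a-m)+n(m\alpha_4-8a)\Big]+\frac{Sq_0}{3n}\Big[8a(\alpha_4-4)-4\alpha_2(2a-m)\Big].$$
By (6) and $n=2a+2$, the two brackets equal
$$\frac{2a(a+2)}N\big((a-1)m(m+4)-16a\big)\qquad\text{and}\qquad-\frac{4a}N(8a+4m-am^2).$$
This gives $1/n$ times the second line of $\mathsf D(h_0)$. ∎

As a check, setting $s=0$ and $h_0=\frac{n-2}{4(n-1)}\operatorname{Scal}_g$ gives $\mathsf D=\frac{n-2}{24(n-1)}|\mathrm{Weyl}(x_0)|^2$, a multiple of $|\mathrm{Weyl}|^2$ as conformal invariance requires.

## 4. A reduction that is uniform in the number of bubbles

A *configuration* $\mathbf t=(t_1,\dots,t_k)$ is *$\ell$-separated* if $t_1\le-\ell$ and $t_{j-1}-t_j\ge\ell$ for $j\ge2$. In §§4–5, $o(1)$ tends to zero as $\ell\to\infty$ and $\|h-h_0\|_{C^2}\to0$. **All constants and all $o(1)$ are uniform in $k$, in $\mathbf t$ and in the bubble index.**

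Put
$$\delta_j=e^{t_j},\quad V_j=V(t-t_j),\quad Z_j=Z_{\delta_j},\quad W=\sum_jZ_j,\quad w=e^{-a\operatorname{dist}(t,\mathbf t)} .$$
Let $\eta_j=(\delta_j/\delta_{j-1})^a$ for $j\ge2$, and let $\eta=\max\eta_j$, with $\eta=0$ if $k=1$.

Summing geometric series shows that $W$, $\sum V_j$ and $w$ are comparable. At points where $t_j$ is a nearest centre,
$$\sum_{i\ne j}[Z_i]\le C\min(w,\sqrt\eta).\tag{8}$$
Also $0\le W^p-\sum Z_i^p\le pW^{p-1}(W-Z_j)$. By Lemma 4, the error $\mathcal R=\mathcal AW-KW^p$ satisfies
$$|\mathcal R|\le C(|\varepsilon|\rho^2+\rho^3)w+Cw^{p-1}\min(w,\sqrt\eta).\tag{9}$$

Fix $\gamma$ with $\max(1/p,1/2)<\gamma<1$. A weight is *admissible* if its logarithm is $\gamma a$-Lipschitz. Let $L^\infty_\omega$ have the norm $\|f\|_\omega=\|f/\omega\|_\infty$. Fix $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta V'=1$. Put $\zeta_j=\zeta(t-t_j)$ and $\langle f,\zeta_j\rangle=\int\bar f\zeta_j\,dt$.

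**Lemma 6.** *If $\ell$ is large, then for every admissible $\omega$ and every $f\in L^\infty_\omega$, the problem*
$$(\mathcal A-pKW^{p-1})\phi=f+\sum_j\lambda_j\zeta_j,\qquad\langle\phi,\zeta_j\rangle=0\quad(1\le j\le k)$$
*has a unique solution $(\phi,\lambda)\in L^\infty_\omega\times\mathbb R^k$. It satisfies $[\phi]\le C\|f\|_\omega\,\omega$ and $|\lambda_j|\le C\|f\|_\omega\,\omega(t_j)$.*

*Proof.* *Step 1: the limit problem* (compare [R]). Suppose that on $\mathbb R\times\mathbb S^{n-1}$ we have $\mathcal L\phi=\lambda\zeta$, $|\phi|\le Ce^{\gamma a|t|}$ and $\int\bar\phi\zeta=0$. We claim $\lambda=0$ and $\phi=0$.

Testing with $V'$ gives $\lambda=0$. The Wronskian of $\bar\phi$ and $V'$ is then constant and tends to zero. So $\bar\phi$ is a multiple of $V'$, and the orthogonality condition gives $\bar\phi=0$.

The coefficient $z$ of a nonconstant spherical harmonic solves $-z''-pV^{p-1}z=-\mu z$ with $\mu\ge a^2+n-1=n^2/4$. The growth bound forces $z$ to decay exponentially. But $V^{(p+1)/2}$ is a positive eigenfunction of $-\partial_t^2-pV^{p-1}$ with eigenvalue $-(n-s)^2/4>-n^2/4$. This is the bottom of the spectrum, so $z=0$.

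*Step 2: the estimate.* Testing with $\zeta_j$ gives $|\lambda_j|\le C(\|\phi\|_\omega+\|f\|_\omega)\omega(t_j)$. It suffices to prove $\|\phi\|_\omega\le C\|f\|_\omega$.

Suppose not. Then there is a sequence of data, with $k,h,\omega$ allowed to vary, such that $\ell\to\infty$, $\|\phi\|_\omega=1$ and $\|f\|_\omega\to0$. For any choice of indices $j$ along the sequence, the pair $(\phi(t_j+\cdot),\lambda_j)/\omega(t_j)$ subconverges locally to a solution of the limit problem, hence to zero.

So $\max_j|\lambda_j|/\omega(t_j)\to0$, and $\phi/\omega\to0$ uniformly on $\{\operatorname{dist}(t,\mathbf t)\le d\}$ for each $d$. Outside that set $W^{p-1}\le Ce^{-md}$. Therefore $\|\mathcal A\phi\|_\omega\to0$. Since $\gamma<1$, (3) gives $\|\phi\|_\omega\to0$, a contradiction.

*Step 3: existence.* By (3), local estimates and the decay of $W$ at $-\infty$, the map $\phi\mapsto\mathcal G(KW^{p-1}\phi)$ is compact on $L^\infty_\omega$. After applying $\mathcal G$, the problem has the form identity plus compact on $L^\infty_\omega\times\mathbb R^k$. It is injective by Step 2, hence bijective. ∎

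**Proposition 7.** *There is $c_0>0$ such that, for $\ell$ large, there is exactly one pair $(\phi,\lambda)$ with $\|\phi\|_\infty\le c_0$ for which $v=W+\phi$ satisfies*
$$\mathcal Av=Kv_+^p+\sum_j\lambda_j\zeta_j,\qquad\langle\phi,\zeta_j\rangle=0\quad(1\le j\le k).\tag{10}$$
*For fixed $k$ it depends continuously on $(h,\mathbf t)$. Moreover,*
$$[\phi]\le C\|\mathcal R\|_\omega\,\omega\quad\text{for every admissible }\omega,\tag{11}$$
$$[\phi]\le o(1)\,w^\gamma,\qquad[\phi]\le\big(o(1)+C\rho^{1/2}\big)w .\tag{12}$$
*If $\lambda=0$, then $u=\rho^{-a}v$ solves $(P_h)$, $\mathcal E(u)=k(1+o(1))$, and $\sup r^a|u-\sum U_{\delta_j}|=o(1)$. If also $k=1$, then $\|u-U_{\delta_1}\|_{H^1}=o(1)$.*

*Proof.* By (9), $\|\mathcal R\|_{w^\gamma}\to0$ as $\ell\to\infty$. Let $\mathcal N(\phi)=K[(W+\phi)_+^p-W^p-pW^{p-1}\phi]$. For $|\phi|,|\phi'|\le c_0\le1$ we have, pointwise,
$$|\mathcal N(\phi)-\mathcal N(\phi')|\le Cc_0^{\min(1,p-1)}|\phi-\phi'| .$$
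Let $\mathcal T$ be the solution operator of Lemma 6. It does not depend on $\omega$, because $L^\infty_\omega\subset L^\infty$.

For small $c_0$ and large $\ell$, the map $\phi\mapsto\mathcal T(\mathcal N(\phi)-\mathcal R)$ is a contraction of the $c_0$-ball of $L^\infty$. It depends continuously on $(h,\mathbf t)$. This gives existence, uniqueness and continuity. The iterates starting from $0$ satisfy $\|\phi_{l+1}\|_\omega\le\frac12\|\phi_l\|_\omega+C\|\mathcal R\|_\omega$ for every admissible $\omega$. With Lemma 6 this proves (11), the first part of (12), and $\lambda_j=o(1)$.

Inserting these bounds in (10) gives $|\mathcal A\phi|\le o(1)w^{\gamma p}+C\rho^2w$. Since $\gamma p>1$,
$$\int_{\mathbb R}e^{-a|t-t'|}e^{-\gamma pa|t'-t_j|}dt'\le Ce^{-a|t-t_j|}.$$
With $t^*=\max(t,t_j)$ we have $|t-t'|+|t'-t_j|\ge|t-t_j|+2(t'-t^*)_+$. Since $2a\ge1$,
$$\int_{-\infty}^0e^{-a|t-t'|}e^{2t'}e^{-a|t'-t_j|}dt'\le Ce^{t^*/2}e^{-a|t-t_j|}.$$
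Summing over $j$ and using (3) gives the second part of (12).

Now let $\lambda=0$. Then $v=\mathcal G(Kv_+^p)>0$. Since $v\le Cw$, the function $u$ is bounded. It is the Green potential of $r^{-s}u^p$, which lies in $L^l$ for some $l>n/2$. Hence $u\in H^1\cap C^0$ solves $(P_h)$.

We have $\int r^{-s}u^{p+1}dv_g=\int Kv^{p+1}dv_{\hat g}$. By (12), the region nearest to each centre contributes $1+o(1)$ to $\mathcal E(u)$. The last two claims follow from $[v-\sum V_j]\le o(1)w^\gamma$ and $\|\rho^{-a}f\|_{H^1}^2\le C\int(|\nabla f|_{\hat g}^2+f^2)dv_{\hat g}$. ∎

## 5. The reduced equations

Define the continuous functions
$$\Xi_j(h,\mathbf t)=\sum_{i\ge j}\lambda_i\langle v_t,\zeta_i\rangle .$$
Since $\langle v_t,\zeta_i\rangle=1+o(1)$, we have $\lambda=0$ if and only if all $\Xi_j$ vanish.

Put $T_1=T_0$ and $T_j=(t_{j-1}+t_j)/2$ for $j\ge2$. By (12), $[v]\le Cw$, so $H(-\infty)=0$. Integrating (4) gives
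$$\Xi_j=\Pi(v;T_j)-H(T_j).\tag{13}$$
For $j=1$ we may replace $T_1$ by any $T\in[t_1+1,T_0]$.

For $j\ge2$, at $t=T_j$ both $V_{j-1}$ and $V_j$ equal $(\kappa+o(1))\sqrt{\eta_j}$, and their derivatives cancel. The other bubbles, the corrections and $\phi$ are $o(\sqrt{\eta_j})$ in $C^1$ there, by (12). Hence
$$H(T_j)=-(2a^2\kappa^2+o(1))\eta_j\quad(j\ge2),\qquad H(T_0)=O(\delta_1^{2a}).\tag{14}$$

**Proposition 8.**

(a) *If $n\ge7$ and $\xi=|\varepsilon|+\delta_1^2$, then*
$$\frac{\Xi_1}{I_2\delta_1^2}=\mathsf B\delta_1^2-\varepsilon+o(\xi)+O(\sqrt\eta),\qquad\frac{\Xi_j}{I_2\delta_j^2}=(\mathsf C+o(1))\frac{\eta_j}{\delta_j^2}-\varepsilon+o(\xi)+O(\sqrt\eta)\quad(j\ge2).$$

(b) *If $n\le6$ and $k\ge2$, then $\Xi_2=(2a^2\kappa^2+o(1))\eta_2$.*

(c) *If $n\ge4$, $k=1$ and $\delta=\delta_1$, then $\Xi_1/(\delta^2I_2(\delta))=-\varepsilon(h_0)+o(1)$. If $h_0$ is critical, then more precisely*
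$$\frac{\Xi_1}{\delta^2I_2(\delta)}=\mathsf B\Theta(\delta)-\varepsilon+o\big(|\varepsilon|+\Theta(\delta)\big).$$

(d) *If $n=3$ and $k=1$, then $\Xi_1=\frac12\kappa^2\delta_1(\mathsf M(h_0)+o(1))$.*

*Proof.* **(a)** Here $a\ge5/2$ and $w\le\min(1,(\delta_1/\rho)^a)$. So (9) and (11), with $\omega=1$, give
$$[\phi]\le C\big(|\varepsilon|\delta_1^2+\delta_1^{5/2}+\sqrt\eta\big)=o(\xi)+O(\sqrt\eta).$$
Let $J_i=(T_{i+1},T_i]$, with $T_{k+1}=-\infty$. On $J_i$ we have $[v]+[Z_i]\le CV_i$ and, by (8), $[v-Z_i]\le o(\xi)+C\sqrt\eta$. Outside $J_i$ we have $V_i\le C\sqrt\eta$. Since $a>2$, $\int_{\mathbb R}e^{2t}V_i\,dt=C\delta_i^2$. Thus (2) and Lemma 5 give
$$\begin{aligned}\int_{J_i}\overline{v_tPv}\,dt&=\Pi(Z_i;T_0)+\delta_i^2\big(o(\xi)+O(\sqrt\eta)\big)\\&=I_2\delta_i^2\big(\mathsf B\delta_i^2-\varepsilon+o(\xi)+O(\sqrt\eta)\big).\end{aligned}$$
Sum over $i\ge j$, using $\sum_{i>j}\delta_i^2=o(\delta_j^2)$ and $\delta_j^2=o(\xi)$ for $j\ge2$. Then apply (13) and (14).

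**(b)** Here $a\le2$, so $e^{2t}\le e^{at}$ and
$$|\Pi(v;T_2)|\le C\int_{-\infty}^{t_2}e^{at}dt+C\int_{t_2}^\infty e^{at}e^{-2a(t-t_2)}dt\le C\delta_2^a=o(\eta_2).$$
Apply (13) and (14).

**(c) for $n\ge6$.** For $n\ge7$ this is (a). For $n=6$, (9) gives $|\mathcal R|\le C\delta^2(|\varepsilon|+\rho)$, and the weight $|\varepsilon|+\rho$ is admissible. So $[\phi]\le C\delta^2(|\varepsilon|+\rho)$, and by (2),
$$\Pi(v;T_0)-\Pi(Z_\delta;T_0)=O\big(\delta^4(1+|\varepsilon|\log(1/\delta))\big).$$
Lemma 5, (13) and (14) finish this case.

**(c) and (d) for $n\le5$.** Here $\rho^2w\le\delta^a\rho^{1/4}$, and $\rho^{1/4}$ is admissible. By (9) and (11),
$$[v-V_1]\le C\delta^a\rho^{1/4}.\tag{15}$$
So $v/(\kappa\delta^a)$ subconverges in $C^1_{\rm loc}(X)$ to a solution $\Gamma$ of $\mathcal A\Gamma=0$, with potential $h_0$, such that $[\Gamma-\rho^{-a}]\le C\rho^{1/4}$. By removability of singularities, $\Gamma=\rho^aG$.

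On the end put $y=e^{-at}(\bar\Gamma'+a\bar\Gamma)$. Expanding around $e^{-at}$ gives
$$\tfrac12\overline{\Gamma_t^2-|\nabla_\sigma\Gamma|^2-a^2\Gamma^2}=-ay+O(e^{t/2}).$$
Fix $T\le T_0$. By (2) and (15), $\Pi(v;T)=\Pi(V_1;T)+O(\delta^{2a}e^{T/2})$. We compute $\Pi(V_1;T)$ from (7) and substitute in (13). With $\chi=\frac{a(4-m)S}{6nN}$, the result is
$$\Xi_1=\varepsilon\int_{-\infty}^Te^{2t}V_1V_1'\,dt+a\kappa^2\delta^{2a}\Big(y(T)-\chi e^{(2-2a)T}+O(e^{T/2})+o(1)\Big).\tag{16}$$
The constant in $O(e^{T/2})$ is independent of $T$. The integral is $-\delta^2I_2(\delta)(1+o(1))$ if $n=4,5$, and $O(\delta e^T)$ if $n=3$. This already proves the first claim of (c).

It remains to find the behaviour of $y$ at $-\infty$. Averaging the equation for $\Gamma$ gives $y'=e^{-at}\overline{P\Gamma}$. By (1) and (2),
$$y'-\mu_0e^{(2-2a)t}\in L^1(-\infty,T_0),\qquad\mu_0=h_0(x_0)-\frac{2aS}{3n}.$$
If $n=4,5$, assume now that $h_0$ is critical. Then $\mu_0=\frac S{3n}(\alpha_2-a)=(2-2a)\chi$. So for some constant $y_0$, as $t\to-\infty$,
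$$y=y_0+o(1)\quad(n=3,4),\qquad y=\chi e^{-t}+y_0+o(1)\quad(n=5).$$
The function $r^{2a}\bar G=e^{at}\bar\Gamma$ tends to $1$ and has $t$-derivative $e^{2at}y$. Integrating shows that the mass exists and that $y_0=2a\mathsf M(h_0)$. Here we use $\chi/2=\frac{(2+s)S}{40(8-s)}$ for $n=5$.

For $n=4$ we have $\chi=\frac{(2+s)S}{24(6-s)}$. In (16), let first $\delta\to0$ and $h\to h_0$, and then $T\to-\infty$. This gives (c) and (d). ∎

## 6. Every concentrating sequence comes from the reduction

**Lemma 9.** *Let $(h_i,u_i)$ be a concentrating sequence. For large $i$, the function $v_i=\rho^au_i$ is the solution of Proposition 7 for $h_i$ and some $\ell_i$-separated configuration, with $\ell_i\to\infty$ and $\lambda=0$.*

*Proof.* *Bounds* (as in [CM]). Each $v_i$ tends to zero as $t\to-\infty$. If $\max v_i$ were unbounded, rescaling at maximum points would contradict (L), since $p<\frac{n+2}{n-2}$. So $v_i$ is bounded in $C^{2,1/2}(X,\hat g)$. As $\|u_i\|_{L^2}\to0$, it tends to zero locally uniformly. From $v_i=\mathcal G(Kv_i^p)$ we get $\|v_i\|_\infty\ge c>0$. From (4) and $H_i(-\infty)=0$ we get $|H_i(t)|\le Ce^{2t}$.

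*Limits.* If $\tau_i\to-\infty$, then $v_i(\tau_i+\cdot)$ subconverges in $C^2_{\rm loc}$ to a nonnegative solution of
$$-v_{tt}+\Delta_\sigma v+a^2v=v^p\quad\text{on }\mathbb R\times\mathbb S^{n-1},\qquad H\equiv0 .$$
If $v\not\equiv0$, it is positive. Then $z=(\cosh t)^av$ solves the equation in (S) with $F=(\cosh t)^s$, for the round metric $(\cosh t)^{-2}(dt^2+d\sigma^2)$. So $v$ depends only on $t$, and $H\equiv0$ makes it a translate of $V$.

*Centres.* Let $\mathbf t^i$ be the set of $t\le T_0$ at which $\bar v_i'=0$ and $\bar v_i\ge V(0)/2$. For any choice $\tau_i\in\mathbf t^i$ we have $\tau_i\to-\infty$ and $v_i(\tau_i+\cdot)\to V$. The only critical point of $V$ is nondegenerate. Hence the minimal gap in $\mathbf t^i$ tends to infinity, and $\mathbf t^i$ is finite because $v_i$ decays at $-\infty$.

Conversely, whenever a translate of $V$ occurs as a limit, its maximum is a limit of translated points of $\mathbf t^i$. So $\mathbf t^i\ne\emptyset$. Also $v_i(x_i)\to0$ whenever $\operatorname{dist}(t(x_i),\mathbf t^i)\to\infty$. These facts give $\|v_i-W\|_\infty\to0$ for the configuration $\mathbf t^i$.

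*Orthogonality.* Move each centre $t_j$ by $z_j\in[-\varrho,\varrho]$. For the new configuration, uniformly in $j$,
$$\langle v_i-W,\zeta_j\rangle=\int\big(V(t+z_j)-V(t)\big)\zeta(t)\,dt+o(1)=z_j+O(z_j^2)+o(1).$$
Take $\varrho=\varrho_i\to0$ slowly. The Poincaré–Miranda theorem gives shifts for which all these numbers vanish. We still have $\|v_i-W\|_\infty\to0$, so the uniqueness in Proposition 7 applies. ∎

## 7. Proofs of the theorems

**Proof of Theorem 2.** Let $n\ge4$, so that $\varepsilon(h_0+\nu f)=\nu$. Take $k=1$. By Proposition 8(c), for small $\delta$ the function $\Xi_1$ has opposite signs at $\nu=(\mathsf B\pm1)\Theta(\delta)$. It vanishes in between, and Proposition 7 gives part 1.

For part 3, fix $\nu$ and choose small $\delta_\pm$ with $\mathsf B\Theta(\delta_\pm)=2^{\pm1}\nu$. Again $\Xi_1$ has opposite signs at these two values. Part 2 follows from Lemma 9, Proposition 7 (which forces $k=1$) and Proposition 8(c).

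Let $n=3$, and let $G_\nu$ be the normalized Green function for $h_0+\nu f$. Green's formula for the continuous function $G_\nu-G$ gives
$$\mathsf M(h_0+\nu f)=-\frac\nu{4\pi}\int_MfG_\nu G\,dv_g .$$
So for each small $\nu_0>0$, the potentials $h_0\pm\nu_0f$ have masses of opposite signs. By uniqueness, $\Xi_1$ depends only on $(h,\delta)$. We may therefore apply Proposition 8(d) with either potential in place of $h_0$. For all small $\delta$ it gives a zero of $\Xi_1$ with $|\nu|<\nu_0$. Since $\nu_0$ is arbitrary, part 1 follows. ∎

**Proof of Theorem 3.** Here $\mathsf B>0$. Let $h$ be close to $h_0$ with $\varepsilon>0$, and let $k$ be arbitrary. For $y\in[\frac12,2]^k$ define a configuration by
$$\mathsf B\delta_1^2=\varepsilon y_1,\qquad\mathsf C\delta_j^{a-2}=\varepsilon y_j\delta_{j-1}^a\quad(j\ge2).$$
By induction, $(\delta_j/\delta_{j-1})^{a-2}=\varepsilon y_j\delta_{j-1}^2/\mathsf C\le C\varepsilon$. So the configuration is $\ell$-separated with $\ell\to\infty$ as $\varepsilon\to0$, independently of $k$ and $y$.

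Moreover $\xi=O(\varepsilon)$ and $\mathsf C\eta_j=\varepsilon y_j\delta_j^2$, whence $\eta\le C\varepsilon\delta_2^2=o(\varepsilon^2)$. Proposition 8(a) becomes
$$\frac{\Xi_j}{I_2\varepsilon\delta_j^2}=y_j-1+o(1)\qquad(1\le j\le k),$$
uniformly in $k$, $j$ and $y$. Choose $\mathcal U$ so that the error is less than $1/2$. This choice does not depend on $k$. The Poincaré–Miranda theorem gives a common zero, at which $y_j=1+o(1)$. Proposition 7 gives the solution and its properties.

For the last assertion we need one suitable $h_0$. Take $h_0=1$ outside a small ball about $x_0$, and $h_0=c_{n,s}S-Ar^2$ very near $x_0$, with $|h_0|\le1+|c_{n,s}S|$ everywhere. If the ball is small, $\Delta_g+h_0$ is coercive by the Sobolev inequality. If $A$ is large, $\mathsf D(h_0)>0$. For small $\mathcal U$, every $h$ in the nonempty open set $\{h\in\mathcal U:\varepsilon(h)>0\}$ then has solutions with $\mathcal E(u_{h,k})\ge k/2$ for all $k$. ∎

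**Proof of Theorem 1.** *Necessity.* Take a concentrating sequence. By Lemma 9 it consists of solutions with $k_i$ bubbles and all $\Xi_j=0$, and $\mathcal E(u_i)=k_i(1+o(1))$. Hence $\Sigma(h_0)\subset\{1,2,\dots\}\cup\{\infty\}$. If $k_i=1$ along a subsequence, then $h_0$ is critical by Proposition 8(c) and (d).

Suppose $k_i\ge2$ along a subsequence. Then $n\ge7$ by Proposition 8(b). The equations with $j\ge2$ in Proposition 8(a) give $\eta_j\le C\delta_j^2(\xi+\sqrt\eta)$. Since $\delta_j^2=o(\xi)$, we get $\eta\le o(\xi)(\xi+\sqrt\eta)$, and so $\sqrt\eta=o(\xi)$.

The first equation now reads $\varepsilon(h_i)=(\mathsf B+o(1))\delta_1^2$, so $h_0$ is critical. The second reads
$$0<(\mathsf C+o(1))\,\eta_2/\delta_2^2=(\mathsf B+o(1))\,\delta_1^2 .$$
Hence $\mathsf B\ge0$, that is, $\mathsf D(h_0)\ge0$.

*Sufficiency.* If $h_0$ is critical, Theorem 2 with $f\equiv1$ shows that $1\in\Sigma(h_0)$.

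Suppose also that $n\ge7$ and $\mathsf D(h_0)\ge0$. Choose $\varphi\in C^\infty(M)$ with $\varphi=-r^2$ near $x_0$. For large $i$, the potential $h_0+\varphi/i$ is coercive and critical, and
$$\mathsf D(h_0+\varphi/i)=\mathsf D(h_0)+2n/i>0 .$$
Apply Theorem 3 at this potential with $h_i=h_0+\varphi/i+\nu_i$, where $0<\nu_i<1/i$. If $\nu_i$ is small enough, then for all $k$,
$$|\mathcal E(u_{h_i,k})/k-1|<1/i,\qquad\|u_{h_i,k}\|_{L^2}<1/i .$$
The second bound follows from $u\le C\rho^{-a}\min(1,(\delta_1/\rho)^a)$. Keeping $k$ fixed shows $k\in\Sigma(h_0)$, and taking $k=i$ shows $\infty\in\Sigma(h_0)$. In all cases $h_i-h_0\to0$ in $C^\infty$. ∎
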